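\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\title{A directed grid theorem for infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robertson, Seymour and Thomas showed that the half-grid is the only obstruction to a tree-decomposition into finite parts whose adhesion sets are bounded infinitely often along each ray.
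We prove the corresponding theorem for digraphs of arbitrary cardinality: a digraph has such a directed tree-decomposition if and only if the bidirected infinite grid is not a half-integral butterfly minor of it.
In contrast to finite digraphs, half-integrality cannot be avoided.
Every list of obstructions for ordinary butterfly minors has continuum many members whose underlying graphs contain all finite graphs as minors.
\end{abstract}

\maketitle

\section{Introduction}

Call a tree-decomposition of a graph \emph{slim} if its parts are finite and, along every ray of the decomposition tree, the sizes of the adhesion sets have a finite limit inferior.
A graph with infinitely many disjoint rays in one end has no such decomposition, and by Halin's grid theorem~\cite{halin} it has the half-grid as a minor.
Robertson, Seymour and Thomas~\cite{rst} proved that this is the only obstruction (see also~\cite{ajkp}):

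\begin{theorem}\label{thm:rst}
A graph has a slim tree-decomposition if and only if it does not contain the half-grid as a minor.
\end{theorem}

\noindent
This is the infinite counterpart of the duality between tree-width and grid minors.
For finite digraphs, Johnson, Robertson, Seymour and Thomas~\cite{jrst} introduced directed tree-decompositions.
Kawarabayashi, Kobayashi and Kreutzer~\cite{kkk} showed that large directed tree-width forces a large cylindrical grid if every vertex may be used twice, and Kawarabayashi and Kreutzer~\cite{kk} removed this proviso.
So for finite graphs, for infinite graphs and for finite digraphs, the obstructions are planar grids.
Here we settle the remaining case of infinite digraphs, where the answer is different.

Grids in infinite digraphs have so far been studied through ends.
An \emph{out-ray} is a one-way infinite path directed away from its vertex of degree~$1$, its \emph{root}, and an \emph{in-ray} is one directed towards its root.
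Two such rays are \emph{equivalent} if there are infinitely many disjoint directed paths from each to the other, and the equivalence classes are the \emph{ends} of the digraph~\cite{zuther}.
Reich~\cite{reich} and Hamann and Heuer~\cite{hhgrids} proved that an end with infinitely many disjoint out-rays contains a subdivided \emph{bidirected quarter-grid}.
This grid is acyclic, so it does not obstruct directed tree-decompositions.
Reich also found grids for infinitely many disjoint equivalent \emph{necklaces}, the strongly connected analogues of rays introduced by B\"urger and Melcher~\cite{bm}.
But we will meet obstructions that do not even contain two disjoint necklaces.

The notion that does fit is the following.
An end is \emph{doubly thick} if it contains infinitely many disjoint out-rays and also infinitely many disjoint in-rays.
The out-rays are allowed to meet the in-rays, and an example of Hamann and Heuer~\cite[Theorem~4.1]{hhdegree} shows that they may have to.
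A directed tree-decomposition is \emph{slim} if its parts are finite and, along every ray of the tree, the sizes of the guards have a finite limit inferior.
We say that $H$ is a \emph{half-integral} butterfly minor of $D$ if $H$ is a butterfly minor of the digraph obtained from $D$ by doubling every vertex.
For a graph $G$, let $\cD(G)$ arise from $G$ by replacing each edge with two opposite directed edges.
Full definitions are given in Section~\ref{sec:prelim}.

Our first result is the directed version of Theorem~\ref{thm:rst}:

\begin{theorem}\label{thm:main}
The following are equivalent for every digraph $D$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m:dec} $D$ has no slim directed tree-decomposition;
\item\label{m:end} $D$ has a doubly thick end;
\item\label{m:clique} $\cD(K_{\aleph_0})$ is a half-integral butterfly minor of $D$;
\item\label{m:grid} $\cD(G)$ is a half-integral butterfly minor of $D$, where $G$ is the $\N\times\N$ grid.
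\end{enumerate}
\end{theorem}

\noindent
We make no assumption on the degrees or the cardinality of $D$.

In view of~\cite{kk} one would expect an integral version of Theorem~\ref{thm:main}, with a few infinite cylindrical grids as obstructions.
Our second result shows that nothing of this kind exists:

\begin{theorem}\label{thm:integral}
There are $2^{\aleph_0}$ digraphs with in- and out-degrees at most $2$, each with a doubly thick end, such that the following holds for every digraph $H$ with a doubly thick end.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:minor} If $H$ is a butterfly minor of one of them, then every finite graph is a minor of the underlying graph of $H$.
\item\label{i:two} $H$ is a butterfly minor of at most one of them.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:list}
Let $\mathcal H$ be a class of digraphs such that a digraph has no slim directed tree-decomposition if and only if it has a butterfly minor in $\mathcal H$.
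Then $\mathcal H$ has at least $2^{\aleph_0}$ non-isomorphic members whose underlying graphs contain every finite graph as a minor.
The same holds for subdivisions in place of butterfly minors.
\end{corollary}

\noindent
So an integral list of obstructions can be neither countable nor planar, while a single planar grid suffices once vertices may be used twice.

The main work in Theorem~\ref{thm:main} lies in building the decomposition.
Finite parts can be achieved as in the construction of normal spanning trees, and we borrow a closure argument of Pitz~\cite{pitz}; normal trees of digraphs are studied in~\cite{connectoids,normal}.
The difficulty is to keep the guards small.
In a graph one can uncross the small separators that belong to different ends.
In a digraph, the separator chosen for one end may cut into the strong component chosen for another.
Instead of avoiding this interference we bound it.
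Using the important separators of parameterised complexity~\cite{marx,cll,chm}, we choose the strong components so that each vertex lies in only boundedly many of those with a separator of a given size.
A counting argument then orders them so that each is hit by only boundedly many vertices of earlier separators.

Section~\ref{sec:prelim} collects definitions and the two theorems on rays that we quote.
In Section~\ref{sec:nests} we show that a shrinking sequence of strongly connected sets either has small separators or attracts infinitely many disjoint rays.
Section~\ref{sec:small} provides the tools for bounding interference, and in Section~\ref{sec:dec} we construct the decomposition.
The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:grids}.
In Section~\ref{sec:integral} we prove Theorem~\ref{thm:integral} and Corollary~\ref{cor:list}.

\section{Preliminaries}\label{sec:prelim}

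Terms that are not defined here can be found in~\cite{diestel}.
We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.
Paths, walks and cycles in a digraph are directed, and a \emph{ray} of a digraph is an in-ray or an out-ray.
An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last vertex, and it may be trivial.
We identify strong components with their vertex sets, and call a vertex set \emph{strongly connected} if it is non-empty and induces a strongly connected subgraph.
Reversing all edges of $D$ gives $\rev{D}$.
We use Menger's theorem only for finite numbers of paths, for which it holds in all digraphs.

A \emph{directed tree-decomposition} of $D$ consists of a rooted tree $T$ and, for each node $t$, a \emph{bag} $\beta_t\subseteq V(D)$ and a \emph{guard} $\gamma_t\subseteq V(D)$ such that
\begin{itemize}
\item every vertex of $D$ lies in exactly one bag (bags may be empty),
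\item the guard of the root is empty, and
\item the set $V_t:=\bigcup_{s\ge t}\beta_s$ avoids $\gamma_t$, and every walk in $D-\gamma_t$ that starts and ends in $V_t$ stays in $V_t$.
\end{itemize}
The \emph{part} $\Gamma_t$ of $t$ is the union of $\beta_t$, $\gamma_t$ and the guards of all children of $t$.
For finite $D$, directed tree-width is defined by minimising the size of the largest part~\cite{jrst}.
The decomposition is \emph{slim} if all parts are finite and $\liminf_n|\gamma_{t_n}|<\infty$ for every ray $t_1t_2\dots$ of $T$.

As in~\cite{reich}, $H$ is a \emph{butterfly minor} of $D$ if there is a \emph{tree-like model} of $H$ in $D$.
Such a model assigns disjoint subgraphs of $D$, the \emph{branch sets}, to the vertices of $H$.
Each branch set is the union of an in-arborescence and an out-arborescence that share only their root.
For every edge $uv$ of $H$ the model specifies an edge of $D$ from the out-arborescence of $u$ to the in-arborescence of $v$.
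This edge extends within these two arborescences to a unique path from the root of $u$ to the root of $v$, the \emph{lift} of $uv$.
The \emph{lift} $\hat P$ of a path or ray $P$ of $H$ is the union of the lifts of its edges, and it is again a path or ray.
It contains the roots of the vertices of $P$ and meets no branch sets other than theirs.
Hence two lifts meet if and only if the original paths or rays meet.
If $D$ contains a subdivision of $H$, then $H$ is a butterfly minor of $D$.

Let $D^{(2)}$ be the digraph on $V(D)\times\{1,2\}$ with an edge from $(u,i)$ to $(v,j)$ whenever $uv\in E(D)$.
The \emph{half-integral butterfly minors} of $D$ are the butterfly minors of $D^{(2)}$.

The following theorem is due to Zuther; see~\cite[Theorem~1.1]{gkr} and~\cite[Section~3]{hhdegree}.

\begin{theorem}\label{thm:zuther}
A digraph that contains $k$ disjoint in-rays for every $k\in\N$ contains infinitely many disjoint in-rays.
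\end{theorem}

From the grid theorem of Reich~\cite[Theorem~1.3]{reich} and of Hamann and Heuer~\cite[Theorem~1.2]{hhgrids} we need only the following property of the vertical rays of the (reversed) bidirected quarter-grid.

\begin{theorem}\label{thm:quarter}
Let $\omega$ be an end that contains infinitely many disjoint out-rays (in-rays).
Then $\omega$ contains disjoint out-rays (in-rays) $R_1,R_2,\dots$ such that, whenever $|i-j|=1$, there are infinitely many disjoint $R_i$--$R_j$ paths that meet none of the other rays $R_\ell$.
\end{theorem}

\section{Nests}\label{sec:nests}

A \emph{nest} in $D$ is a sequence $C_1\supseteq C_2\supseteq\dots$ of strongly connected sets with empty intersection.
Every finite set is avoided by $C_n$ for all large $n$.
A ray \emph{converges} to the nest if it has a tail in every $C_n$.
Any two rays that converge to the same nest are equivalent, since each $C_n$ contains paths between them in both directions.

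For a vertex set $A$ of a digraph $G$, let $N^+(A)$ be the set of vertices outside $A$ that have an in-neighbour in $A$.
We call $A$ \emph{$k$-small} in $G$ if $|N^+(A)|\le k$.
A nest is \emph{$(m,k)$-bounded} in $D$ if for every finite $X\subseteq C_m$ there is a set $A\subseteq C_m\setminus X$ that is $k$-small in $D[C_m]$ and includes some $C_n$.

The next lemma is similar in spirit to the characterisations of end degrees by separators in~\cite{hhdegree,menger}.

\begin{lemma}\label{lem:nest}
If a nest is not $(m,k)$-bounded in $D$ for any $m,k\in\N$, then $D$ contains infinitely many disjoint in-rays that converge to it.
\end{lemma}

\begin{proof}
For all $m$ and $k$, let $X(m,k)\subseteq C_m$ be a finite set for which there is no set $A$ as in the definition.

\begin{claim}\label{clm:linked}
For every $n\ge m$ there are $k$ disjoint $C_n$--$X(m,k)$ paths in $D[C_m]$.
\end{claim}

\begin{claimproof}
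Otherwise a set $Y$ of fewer than $k$ vertices meets all these paths.
Choose $n'\ge n$ such that $C_{n'}$ avoids $Y$, and let $A$ be the set of vertices that can be reached from $C_{n'}$ in $D[C_m]-Y$.
Then $A$ includes $C_{n'}$, avoids $X(m,k)$ and is $k$-small in $D[C_m]$, a contradiction.
\end{claimproof}

We choose recursively numbers $m_1<m_2<\dots$ and disjoint finite strongly connected sets $B_j$ with $X(m_j,j)\subseteq B_j\subseteq C_{m_j}$.
In step $j$, take $m_j$ so large that $C_{m_j}$ avoids $B_1,\dots,B_{j-1}$.
For each $i$ with $i<j\le 2i$, use Claim~\ref{clm:linked} to find a set $\mathcal L_{ij}$ of $i$ disjoint $C_{m_j}$--$X(m_i,i)$ paths in $D[C_{m_i}]$.
Then let $B_j\subseteq C_{m_j}$ be a finite strongly connected set that contains $X(m_j,j)$ and the first vertices of these paths.

Let $G_i$ be the union of $D[B_i]$ and the paths in $\mathcal L_{ij}$ for $i<j\le 2i$, and let $G:=\bigcup_i G_i$.
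Each $G_i$ is finite and lies in $D[C_{m_i}]$.
Hence $G$ is locally finite, and every ray of $G$ converges to the nest.
By Theorem~\ref{thm:zuther} it suffices to find $k$ disjoint in-rays in $G$ for every $k$.

Set $U:=B_k\cup\dots\cup B_{2k-1}$, and let $Y$ be any set of fewer than $k$ vertices.
Then $Y$ avoids one of $B_k,\dots,B_{2k-1}$.
Whenever $Y$ avoids some $B_i$ with $i\ge k$, it also avoids some $B_j$ with $i<j\le 2i$ and some path in $\mathcal L_{ij}$.
So infinitely many vertices can reach $U$ in $G-Y$.
For each $r\in\N$, only finitely many vertices can reach $U$ in $G$ by a path of length less than $r$.
By Menger's theorem there are thus $k$ disjoint paths of length $r$ in $G$ that end in $U$.
K\H{o}nig's infinity lemma turns these into $k$ disjoint in-rays.
\end{proof}

\section{Small sets}\label{sec:small}

Let $G$ be a digraph, let $X\subseteq V(G)$ and let $S\subseteq V(G)\setminus X$.
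An \emph{$S$-region} is a set $A$ with $S\subseteq A\subseteq V(G)\setminus X$ in which every vertex can be reached from $S$ by a path in $G[A]$.
Our first lemma is the well-known bound on the number of important separators~\cite{cll,chm}.
We include the usual proof, since we need the bound for infinite digraphs.

\begin{lemma}\label{lem:important}
Every $k$-small $S$-region is contained in a maximal $k$-small $S$-region, and there are at most $4^k$ maximal ones.
\end{lemma}

\begin{proof}
The union of a chain of $k$-small $S$-regions is again one, so the first assertion follows from Zorn's lemma.

Let $\lambda=\lambda(G,S)$ be the least size of $N^+(A)$ among all $A$ with $S\subseteq A\subseteq V(G)\setminus X$.
Replacing $A$ by the set of vertices that can be reached from $S$ in $G[A]$ adds no vertex to $N^+(A)$, so this minimum is attained by an $S$-region.
If $\lambda>k$, there are no $k$-small $S$-regions.
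For $\lambda\le k$ we show by induction on $2k-\lambda$ that there are at most $2^{2k-\lambda}$ maximal ones.

Let $A_0$ be a maximal $\lambda$-small $S$-region, and let $A$ be any maximal $k$-small $S$-region.
One checks vertex by vertex that
\[
|N^+(A\cap A_0)|+|N^+(A\cup A_0)|\le |N^+(A)|+|N^+(A_0)|.
\]
As $|N^+(A\cap A_0)|\ge\lambda$, the $S$-region $A\cup A_0$ is $k$-small, and hence $A_0\subseteq A$.
If $\lambda=0$, then $A_0$ includes every $S$-region and we are done.
Otherwise fix $y\in N^+(A_0)$.

If $y\in A$, then $A$ is a maximal $k$-small $(A_0\cup\{y\})$-region, and $\lambda(G,A_0\cup\{y\})>\lambda$ by the maximality of $A_0$.
If $y\notin A$, then $y\in N^+(A)$.
So $A$ is a maximal $(k-1)$-small $A_0$-region of $G-y$, and $\lambda(G-y,A_0)\ge\lambda-1$.
In both cases $2k-\lambda$ has decreased, so each case occurs for at most $2^{2k-\lambda-1}$ sets $A$.
\end{proof}

\begin{lemma}\label{lem:cover}
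For every digraph $G$, every $X\subseteq V(G)$ and every $k\in\N$ there is a set $\cR(G,X,k)$ of pairs $(W,Y)$ with the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:comp} $|Y|\le k$, and $W$ is a strong component of $G-Y$ that avoids $X$;
\item\label{c:ply} each vertex lies in $W$ for at most $4^k$ of the pairs;
\item\label{c:cover} if a strongly connected set $C$ lies in a $k$-small set that avoids $X$, then $C\subseteq W$ for one of the pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $v\in V(G)\setminus X$ and every maximal $k$-small $\{v\}$-region $A$, take the pair $(W,N^+(A))$, where $W$ is the strong component of $G[A]$ that contains $v$.
No path in $G-N^+(A)$ leaves $A$, which gives~\ref{c:comp}.

If $u\in W$, then the $\{u\}$-regions that include $A$ are precisely the $\{v\}$-regions that include $A$.
So $A$ is also a maximal $k$-small $\{u\}$-region, and the pair is determined by $u$ and $A$.
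Thus~\ref{c:ply} follows from Lemma~\ref{lem:important}.

For~\ref{c:cover}, let $C$ lie in a $k$-small set $A'$ that avoids $X$, and let $v\in C$.
The vertices that can be reached from $v$ in $G[A']$ form a $k$-small $\{v\}$-region that includes $C$.
Any maximal one that includes this region yields a pair as required.
\end{proof}

The last lemma of this section will tell us which separators to use, and in which order.

\begin{lemma}\label{lem:order}
For each $i\in I$ let $W_i$ be a set, $Y_i$ a finite set and $h_i>0$ a number, such that
\[
\sum_{i\,:\,v\in W_i}\frac{|Y_i|+1}{h_i}\le 1\qquad\text{for every }v.
\]
Then for every finite set $F$ there are distinct $i_1,\dots,i_r\in I$, where $r\ge 0$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{o:used} $|W_{i_s}\cap(Y_{i_1}\cup\dots\cup Y_{i_{s-1}})|\le h_{i_s}$ for every $s\in[r]$, and
\item\label{o:rest} $|W_i\cap(F\cup Y_{i_1}\cup\dots\cup Y_{i_r})|\le h_i$ for every other $i\in I$.
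\end{enumerate}
\end{lemma}

\begin{proof}
Call a finite set $J\subseteq I$ \emph{$F$-overfull} if $Z:=F\cup\bigcup_{j\in J}Y_j$ satisfies $|W_i\cap Z|>h_i$ for all $i\in J$.
If such a set $J$ is non-empty, then
\[
\sum_{i\in J}(|Y_i|+1)<\sum_{i\in J}\frac{|Y_i|+1}{h_i}\,|W_i\cap Z|\le|Z|\le|F|+\sum_{i\in J}|Y_i|,
\]
and so $|J|<|F|$.
Hence there is a maximal $F$-overfull set $J$, possibly empty.
By its maximality, every enumeration of $J$ satisfies~\ref{o:rest}.

The same inequality shows that no non-empty set is $\emptyset$-overfull.
So every non-empty $J'\subseteq J$ has an element $i$ with $|W_i\cap\bigcup_{j\in J'}Y_j|\le h_i$.
Enumerating $J$ from the back, and always taking such an element of the remaining set, we obtain~\ref{o:used}.
\end{proof}

\section{The existence of slim decompositions}\label{sec:dec}

We obtain the decomposition from a strategy in a game of cops and robber, in which no cop is ever removed.
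A \emph{position} is a pair $(Z,C)$, where $Z\subseteq V(D)$ is finite and $C$ is a strong component of $D-Z$.
The robber begins by choosing a position $(\emptyset,C)$.
In position $(Z,C)$ the cops name a finite set $Z'\supseteq Z$, and the robber chooses a position $(Z',C')$ with $C'\subseteq C$.
If there is none, the play ends.
The \emph{order} of $(Z,C)$ is the least size of a set $Y\subseteq Z$ such that $C$ is a strong component of $D-Y$.

\begin{proposition}\label{prop:game}
Suppose that the cops have a strategy such that, in every infinite play, the sets $C$ have empty intersection and the orders of the positions have a finite limit inferior.
Then $D$ has a slim directed tree-decomposition.
\end{proposition}

\begin{proof}
Let $T$ be the tree of all finite initial sequences of positions in plays that follow the strategy.
Its root is the empty sequence, which receives an empty bag and an empty guard.
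Let $t$ be another node, let $(Z,C)$ be its last position and let $Z'$ be the answer of the cops.
Set $\beta_t:=C\cap Z'$, and let $\gamma_t\subseteq Z$ witness the order of $(Z,C)$.

The set $C$ is the disjoint union of $\beta_t$ and the strong components that belong to the children of $t$.
No vertex lies in all the sets $C$ of an infinite play, so every vertex lies in exactly one bag, and $V_t=C$.
Thus we have defined a directed tree-decomposition.
It is slim by $\Gamma_t\subseteq Z'$ and the assumption on the orders.
\end{proof}

\begin{theorem}\label{thm:dec}
Every digraph without a doubly thick end has a slim directed tree-decomposition.
\end{theorem}

\begin{proof}
Let $D$ be such a digraph.
We describe a strategy as in Proposition~\ref{prop:game}.

For distinct vertices $x$ and $y$, let $S_{xy}$ be a finite set that contains an inner vertex of every $x$--$y$ path, if there is such a set.
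In all other cases let $S_{xy}:=\emptyset$.
Enumerate $\N\times\N\times\{+,-\}$ as $(m_j,k_j,\sigma_j)_{j\in\N}$ so that $m_j\le j$, and set
\[
h_j:=2^j\,4^{k_j}(k_j+1).
\]

The cops play in \emph{rounds}, each consisting of finitely many moves.
Let $(Z_n,C_n)$ be the position at the start of round $n$.
Let $G_j:=D[C_{m_j}]$ if $\sigma_j=+$, and $G_j:=\rev{D}[C_{m_j}]$ otherwise.
In round $n$ the cops keep \emph{lists} $\cR_1,\dots,\cR_n$ of pairs $(W,Y)$.
To \emph{renew} the list $\cR_j$ at the start of round $n$ means to set
\[
\cR_j:=\cR(G_j,\,Z_n\cap C_{m_j},\,k_j)
\]
as in Lemma~\ref{lem:cover}.
The list $\cR_n$ is created by renewing it at the start of round $n$.
Since $C_{m_j}$ is a strong component of $D-Z_{m_j}$, every pair $(W,Y)$ on $\cR_j$ satisfies
\begin{equation}\label{eq:comp}
W\text{ is a strong component of }D-(Z_{m_j}\cup Y).
\end{equation}
The cops will ensure that at the start of round $n$
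\begin{equation}\label{eq:inv}
|W\cap Z_n|\le h_j\quad\text{for all }j\le n\text{ and all }(W,Y)\in\cR_j.
\end{equation}
For a list that has just been renewed we even have $W\cap Z_n=\emptyset$.

In round $n$ the cops pick a vertex $u_n\in C_n$ and set
\[
F:=Z_n\cup\{u_n\}\cup\bigcup_{x,y\in Z_n}S_{xy}.
\]
They apply Lemma~\ref{lem:order} to $F$ and the disjoint union of the lists, with the number $h_j$ for the pairs on $\cR_j$.
This is possible, because by Lemma~\ref{lem:cover} the pairs on $\cR_j$ contribute at most $2^{-j}$ to the sum for any vertex.
Let $(W_1,Y_1),\dots,(W_r,Y_r)$ be the pairs obtained; we call them \emph{used}.
In $r$ moves the cops add $Y_1,\dots,Y_r$ in this order, and in a final move they add $F$.
This leads to the position $(Z_{n+1},C_{n+1})$.

The used pairs are now deleted from their lists, so that~\eqref{eq:inv} is preserved by Lemma~\ref{lem:order}\,\ref{o:rest}.
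The list $\cR_j$ \emph{succeeds} in round $n$ if one of its used pairs $(W,Y)$ satisfies $C_{n+1}\subseteq W$.
Every list that succeeds is renewed at the start of round $n+1$.
This completes the description of the strategy.

Consider an infinite play that follows it.

\begin{claim}\label{clm:empty}
The sets $C_n$ have empty intersection.
\end{claim}

\begin{claimproof}
Suppose that $v$ lies in all of them, and let $Z_\infty:=\bigcup_n Z_n$.
Then $v\notin Z_\infty$, and $S_{xy}\subseteq Z_\infty$ for all $x,y\in Z_\infty$.
By the choice of $S_{xy}$ we therefore have:
\begin{itemize}
\item[$(\ast)$] If distinct $x,y\in Z_\infty$ are joined by an $x$--$y$ path with no inner vertex in $Z_\infty$, then for every finite set $X$ there is an $x$--$y$ path with no inner vertex in $X$.
\end{itemize}
As $u_n\in C_n\cap Z_\infty$, the digraph $D[C_n]$ contains a $Z_\infty$--$v$ path and a $v$--$Z_\infty$ path.
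Let $x_n$ be the first vertex of the former and $y_n$ the last vertex of the latter.
Then $(\ast)$ applies to $x_n$ and $y_m$ whenever these are distinct.

Moreover, for every finite set $X$ there is an $n$ such that $D-X$ contains a $y_n$--$x_n$ path.
Indeed, choose $n$ with $X\cap Z_\infty\subseteq Z_n$ and take a $y_n$--$x_n$ path in $D[C_n]$.
Its vertices in $Z_\infty$ avoid $X$, and by $(\ast)$ each segment between two consecutive such vertices can be replaced by a path that avoids $X$.

For $i=1,2,\dots$ we can thus choose an index $n_i$ and a $y_{n_i}$--$x_{n_i}$ path $P_i$ that avoids everything chosen so far.
After $P_i$ we choose, for each $j<i$, an $x_{n_i}$--$y_{n_j}$ path and an $x_{n_j}$--$y_{n_i}$ path whose inner vertices avoid everything chosen so far.
These paths form a tree-like model of $\cD(K_{\aleph_0})$ with roots $y_{n_i}$.
Now $\cD(K_{\aleph_0})$ has infinitely many disjoint in-rays and infinitely many disjoint out-rays, and their lifts are all equivalent.
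So $D$ has a doubly thick end, a contradiction.
\end{claimproof}

\begin{claim}\label{clm:order}
Every round in which $\cR_j$ succeeds contains a position of order at most $|Z_{m_j}|+k_j+2h_j$.
\end{claim}

\begin{claimproof}
Let $\cR_j$ succeed in round $n$ by its used pair $(W_s,Y_s)$, and let $(Z,C)$ be the position just after $Y_s$ has been added.
The set $C$ includes $C_{n+1}$, so it meets $W_s$.
Since $Z\supseteq Z_{m_j}\cup Y_s$, we have $C\subseteq W_s$ by~\eqref{eq:comp}.
It follows that $C$ is a strong component of
\[
D-\bigl(Z_{m_j}\cup Y_s\cup(Z\cap W_s)\bigr).
\]
Finally, $Z=Z_n\cup Y_1\cup\dots\cup Y_s$ and $W_s\cap Y_s=\emptyset$.
So $|Z\cap W_s|\le 2h_j$ by~\eqref{eq:inv} and Lemma~\ref{lem:order}\,\ref{o:used}.
\end{claimproof}

\begin{claim}\label{clm:succeed}
Some list succeeds in infinitely many rounds.
\end{claim}

\begin{claimproof}
By Claim~\ref{clm:empty}, $(C_n)_{n\in\N}$ is a nest.
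As $D$ has no doubly thick end, Lemma~\ref{lem:nest} shows that this nest is $(m,k)$-bounded in $D$ or in $\rev{D}$ for some $m$ and $k$.
Let $j$ be the index of $(m,k,+)$ in the first case and of $(m,k,-)$ in the second.

Suppose that $\cR_j$ is renewed for the last time at the start of round $n$.
By Lemma~\ref{lem:cover}\,\ref{c:cover}, it then contains a pair $(W,Y)$ with $C_\ell\subseteq W$ for some $\ell$.
The set $W$ contains the distinct vertices $u_\ell,u_{\ell+1},\dots$, so by~\eqref{eq:inv} this pair cannot remain on the list for ever.
Hence it is used in some round $n'\ge n$.
The sets $C_{n'+1}$ and $W$ meet, since both include almost all members of the nest.
As $Z_{n'+1}\supseteq Z_{m_j}\cup Y$, we get $C_{n'+1}\subseteq W$ from~\eqref{eq:comp}.
So $\cR_j$ succeeds in round $n'$ and is renewed once more, a contradiction.
\end{claimproof}

By the three claims, the strategy satisfies the assumptions of Proposition~\ref{prop:game}.
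\end{proof}

\section{The existence of half-integral grids}\label{sec:grids}

We first bring the rays of a doubly thick end into one of two extreme positions.
The rerouting in the proof is an instance of the pebble-pushing technique of~\cite{ubiquity}.

\begin{lemma}\label{lem:dichotomy}
Let $\omega$ be a doubly thick end of $D$.
Then $D$ contains disjoint out-rays $P_1,P_2,\dots$ and disjoint in-rays $Q_1,Q_2,\dots$ such that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{d:disjoint} all these rays lie in $\omega$, and no $P_a$ meets any $Q_b$, or
\item\label{d:meet} every $P_a$ has infinitely many vertices in common with every $Q_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_1,R_2,\dots$ be out-rays and $R_1',R_2',\dots$ in-rays in $\omega$ as in Theorem~\ref{thm:quarter}.
Suppose first that for some $n$ the intersection $R_i\cap R_j'$ is finite for all $i,j\ge n$.
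Then we can go through $R_n,R_n',R_{n+1},R_{n+1}',\dots$ and choose a tail of each that avoids the tails chosen earlier.
This gives~\ref{d:disjoint}.
So assume that for every $n$ there are $i,j\ge n$ for which $R_i\cap R_j'$ is infinite.

A \emph{system} with \emph{indices} $i_1<\dots<i_n$ is a sequence of disjoint out-rays $P_1,\dots,P_n$ such that each $P_a$ has a tail in $R_{i_a}$.

\begin{claim}\label{clm:push}
Fix a finite initial segment of each ray of a system.
Then for all $i_1'<\dots<i_n'$ there is a system with these indices whose rays begin with the same segments.
\end{claim}

\begin{claimproof}
It suffices to replace one index $i_a$ by an unused index $i'\in\{i_a-1,i_a+1\}$, since such steps connect any two increasing sequences of length $n$.
Let $X$ be a finite set that contains the fixed segments and such that each $P_c$ agrees with $R_{i_c}$ on a common tail and both have all their other vertices in $X$.
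Enlarge $X$ so that it meets $R_{i'}$ in an initial segment.
Take an $R_{i_a}$--$R_{i'}$ path that avoids $X$ and all other rays $R_\ell$.
The new ray $P_a$ follows the old one to the first vertex of this path, and then follows the path and $R_{i'}$.
\end{claimproof}

Any system can be extended by adding a suitable tail of $R_{i_n+1}$.
The same statements hold for systems of in-rays with tails in the rays $R_j'$, where an initial segment means a subpath containing the root.

Let $(a_n,b_n)_{n\in\N}$ list every pair in $\N\times\N$ infinitely often, with $a_n,b_n\le n$.
In step $n$ we extend the two systems to $P_1,\dots,P_n$ and $Q_1,\dots,Q_n$, and choose $i,j\ge n$ such that $R_i\cap R_j'$ is infinite.
By Claim~\ref{clm:push} we can arrange, without changing the segments fixed so far, that $P_{a_n}$ has a tail in $R_i$ and $Q_{b_n}$ has a tail in $R_j'$.
We then fix longer initial segments of all $2n$ rays, such that those of $P_{a_n}$ and $Q_{b_n}$ gain a new common vertex.
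The unions of the fixed segments are rays as in~\ref{d:meet}.
\end{proof}

\begin{lemma}\label{lem:clique}
If $D$ has a doubly thick end, then $\cD(K_{\aleph_0})$ is a butterfly minor of $D^{(2)}$.
\end{lemma}

\begin{proof}
Take rays as in Lemma~\ref{lem:dichotomy}.
We place copies of them in $D^{(2)}$ so that all copies are disjoint and, for all $a$ and $b$, there are infinitely many disjoint $P_a$--$Q_b$ paths and infinitely many disjoint $Q_b$--$P_a$ paths with no inner vertex on any of the copies.

In case~\ref{d:disjoint} we place all rays in $V(D)\times\{1\}$.
They are equivalent in $D$, and we place the inner vertices of the connecting paths in $V(D)\times\{2\}$.
In case~\ref{d:meet} we place the out-rays in $V(D)\times\{1\}$ and the in-rays in $V(D)\times\{2\}$.
Every common vertex $v$ of $P_a$ and $Q_b$, other than the root of $Q_b$, yields an edge from $(v,1)$ to the successor of $(v,2)$ on $Q_b$, and an edge from $(v,2)$ to the successor of $(v,1)$ on $P_a$.

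Now choose disjoint connecting paths recursively.
In step $n$ take a $Q_n$--$P_n$ path $O_n$.
Replace $Q_n$ by its tail that ends in the first vertex of $O_n$, and $P_n$ by its tail that starts in the last vertex of $O_n$.
Then take a $P_n$--$Q_m$ path and a $P_m$--$Q_n$ path for each $m<n$.
The $n$th branch set has the in-arborescence $Q_n$.
Its out-arborescence consists of $O_n$, $P_n$ and the chosen paths that start on $P_n$, without their last vertices.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $G$ be the $\N\times\N$ grid.
If $\cD(G)$ is a butterfly minor of $D^{(2)}$, then $D$ has no slim directed tree-decomposition.
\end{lemma}

\begin{proof}
For $x\in V(G)$ let $r(x)\in V(D)$ be the first coordinate of the root of the branch set of $x$.
For a finite set $X\subseteq V(D)$, at most $2|X|$ vertices of $G$ have a branch set that meets $X\times\{1,2\}$.
Deleting them from $G$ leaves a unique infinite component $K(X)$.
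Lifts of paths in $\cD(K(X))$ project to walks in $D-X$, so $r$ maps $K(X)$ into a single strong component $f(X)$ of $D-X$.
Note that $f(X')\subseteq f(X)$ for $X\subseteq X'$.

Suppose that $D$ has a slim directed tree-decomposition.
Its root $t$ satisfies $f(\gamma_t)\subseteq V_t$.
If any node $t$ satisfies this, then $f(\Gamma_t)\subseteq V_t\setminus\beta_t$, so $f(\Gamma_t)$ meets $V_s$ for a child $s$ of $t$.
Then $f(\gamma_s)\supseteq f(\Gamma_t)$ meets $V_s$ too, and hence $f(\gamma_s)\subseteq V_s$.
Thus the tree has a ray all of whose nodes $t$ satisfy $f(\gamma_t)\subseteq V_t$.

Choose $k$ such that $|\gamma_t|\le k$ for infinitely many nodes $t$ of this ray.
Take such a node $t$ so far along the ray that $V_t$ contains none of the vertices $r(i,1)$ with $i\in[2k+1]$.
One of the $2k+1$ columns $\{i\}\times\N$ lies in $K(\gamma_t)$.
For this $i$ we get $r(i,1)\in f(\gamma_t)\subseteq V_t$, a contradiction.
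\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:dec} shows that~\ref{m:dec} implies~\ref{m:end}, and Lemma~\ref{lem:clique} shows that~\ref{m:end} implies~\ref{m:clique}.
The grid is a subgraph of $K_{\aleph_0}$, so~\ref{m:clique} implies~\ref{m:grid}.
By Lemma~\ref{lem:obstruction}, \ref{m:grid} implies~\ref{m:dec}.
\end{proof}

\section{Integral obstructions}\label{sec:integral}

We now construct the digraphs for Theorem~\ref{thm:integral}.
As in the example of Hamann and Heuer~\cite[Theorem~4.1]{hhdegree}, out-rays run along a cylinder while in-rays wind around it.
The new feature is that from time to time the in-rays have to leave the cylinder one after another, and return to it one after another.

Set $s_0:=0$ and $M_0:=1$, and for $n\in\N$ let
\[
\ell_n:=M_{n-1}+2,\qquad s_n:=s_{n-1}+\ell_n+n(2n-1),\qquad M_n:=(n+1)(s_n+2)^2.
\]
Of the integers $b$ with $s_{n-1}<b\le s_n$, the first $\ell_n$ form the \emph{$n$th plateau} and the remaining $n(2n-1)$ form the \emph{$n$th valley}.
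Given $\Lambda\subseteq\N$, we define numbers $c_b$ for $b\in\N$.
On the $n$th plateau let $c_b:=n$.
If $n\notin\Lambda$, let $c_b:=n$ also on the $n$th valley.
If $n\in\Lambda$, let $c_b$ run on the $n$th valley through the $2n-1$ values
\[
n,\ n-1,\ \dots,\ 2,\ 1,\ 2,\ \dots,\ n-1,\ n,
\]
each repeated $n$ times.

The digraph $D_\Lambda$ has the vertices $(b,i,j)$ with $b\in\N$, $i\in[b]$ and $j\in[c_b]$.
Those with first coordinate $b$ form \emph{block $b$}.
\emph{Row $i$} is the out-ray through all vertices with second coordinate $i$, in increasing order of $b$ and, within each block, in increasing order of $j$.
\emph{Column $j$} is the in-ray through all vertices with third coordinate $j$, in decreasing order of $b$ and, within each block, in increasing order of $i$.
The edges of $D_\Lambda$ are those of the rows and columns, so all in- and out-degrees are at most~$2$.
Every row meets every column infinitely often, so the rows and columns lie in a doubly thick end.

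Each block is an acyclic grid.
A row edge between blocks leads from $(b,i,c_b)$ to $(b+1,i,1)$.
A column edge between blocks leads from $(b',b',j)$ to $(b,1,j)$ with $b<b'$.
If $b'>b+1$, we call it a \emph{jump over} each block strictly between $b$ and $b'$.
For $n\in\Lambda$ and $2\le j\le n$, column $j$ has a jump $e_j^n$ over precisely those blocks $b$ of the $n$th valley with $c_b<j$.
There are no other jumps.
Let $D_\Lambda^\circ$ be $D_\Lambda$ without its jumps.

A path or ray \emph{crosses block $b$ horizontally} if it has a subpath in this block from a vertex $(b,i,1)$ to a vertex $(b,i',c_b)$.
It \emph{crosses block $b$ vertically} if it has a subpath in this block from a vertex $(b,1,j)$ to a vertex $(b,b,j')$.

\begin{proposition}\label{prop:blocks}
The following hold in $D_\Lambda$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{b:meet} Every horizontal crossing of a block meets every vertical crossing of that block.
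\item\label{b:forward} A path from a block before $b$ to a block after $b$ crosses $b$ horizontally.
\item\label{b:back} A path from a block after $b$ to a block before $b$ crosses $b$ vertically or contains a jump over $b$.
\item\label{b:draw} $D_\Lambda^\circ$ has a drawing without crossings in the cylinder $\mathbb R\times(\mathbb R/\mathbb Z)$ in which every directed cycle is non-contractible.
In this drawing, block $b$ lies between the circles $x=b$ and $x=b+1$, and the circle $x=b$ meets just the edges between blocks $b-1$ and $b$, each in one point.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion~\ref{b:meet} holds in every planar grid.
For~\ref{b:forward}, consider the first edge of the path that enters a block after $b$.
It is a row edge leaving block $b$, and the last time before this that the path entered block $b$ it came from block $b-1$.
For~\ref{b:back}, consider the first edge that enters a block before $b$.
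If it is not a jump over $b$, it is a column edge leaving block $b$, and the last time before this that the path entered block $b$ it came from a later block.

For~\ref{b:draw}, place $(b,i,j)$ at $x=b+j/(j+1)$ and $y=i/(2i+2)$.
Draw the row edges horizontally and the column edges inside blocks vertically.
An edge from $(b+1,b+1,j)$ to $(b,1,j)$ runs vertically up to $y=1/2$, then in a straight line to $y=1$ while $x$ decreases by $1$, and then vertically up to its head.
No two edges cross.
The coordinate $y$ never decreases along an edge, and it increases along column edges.
Every directed cycle contains a column edge, so it winds around the cylinder.
\end{proof}

By Proposition~\ref{prop:blocks}, every out-ray of $D_\Lambda$ meets every in-ray, namely in each sufficiently late block of a plateau.
Every necklace contains an in-ray and an out-ray, so $D_\Lambda$ has no two disjoint necklaces.

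For the next two statements, fix a tree-like model of a digraph $H$ in $D_\Lambda$.
Let $k\ge3$, let $P_1,\dots,P_k$ be disjoint out-rays and $Q_1,\dots,Q_k$ disjoint in-rays of $H$, and let $H'$ be the union of these $2k$ rays.
The \emph{place} $p(v)$ of a vertex $v$ of $H'$ is the block that contains the root of its branch set.
A block is \emph{late} if it comes after the places of the roots of all $2k$ rays.
It is \emph{busy} if it is late and at least three of the lifts $\hat Q_i$ cross it vertically.

\begin{proposition}\label{prop:lifts}
Let $L$ be a subpath of the lift of an edge of $H'$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{l:vert} Neither $L$ nor any $\hat P_i$ crosses a late block vertically.
\item\label{l:hor} Neither $L$ nor any $\hat Q_i$ crosses a busy block horizontally.
\item\label{l:busy} Every late block with no jump over it is busy.
\item\label{l:stay} If $b$ is busy, then $L$ does not lead from a block before $b$ to a block after $b$.
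It leads from a block after $b$ to a block before $b$ only if it contains a jump over $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
All $\hat P_i$ cross every late block horizontally, so a vertical crossing meets all of them.
But they are disjoint, and $L$ meets at most two of them since it meets at most two branch sets.
This proves~\ref{l:vert}, and~\ref{l:hor} follows in the same way.
Assertion~\ref{l:busy} is Proposition~\ref{prop:blocks}\,\ref{b:back} applied to the $\hat Q_i$.
Finally, \ref{l:stay} follows from~\ref{l:vert}, \ref{l:hor} and Proposition~\ref{prop:blocks}.
\end{proof}

\begin{lemma}\label{lem:ktt}
Let $t\ge3$ and $k=t^2+3$.
For all sufficiently large $n\in\Lambda$, the vertices whose place lies in the $n$th valley induce a subgraph of $H'$ whose underlying graph has a $K_{t,t}$ minor.
\end{lemma}

\begin{proof}
Let $n\in\Lambda$ be so large that the blocks of the $n$th valley are late and $n\ge10(t^2+t+2)$.
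For $i\in[k]$, let $j(i)$ be the largest $j$ such that $\hat Q_i$ contains the jump $e_j^n$, and let $j(i):=1$ if there is none.
Then $\hat Q_i$ contains no jump over a block $b$ of the valley with $c_b\ge j(i)$, so it crosses all these blocks vertically.
The numbers $j(i)$ are distinct, because the disjoint in-rays $\hat Q_i$ cannot share a jump and no two of them can cross a block with $c_b=1$ vertically.
We may assume that $j(1)<\dots<j(k)$.

The blocks $b$ of the valley with $c_b\ge j(3)$ are busy.
They form two intervals, an earlier one $I^-$ and a later one $I^+$.
No jump has its tail in $I^-$, and no jump has its head in $I^+$.
Write $I^\pm=[a^\pm-1,z^\pm+1]$, and let $H^\pm$ be the subgraph of $H'$ induced by the vertices with place in $[a^\pm,z^\pm]$.

For $4\le i\le k$, let $b_i^+$ and $b_i^-$ be the blocks that contain the tail and the head of $e^n_{j(i)}$, respectively.
All blocks at distance less than $n$ from $b_i^\pm$ lie in $I^\pm$.
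For each sign, the blocks $b_i^\pm$ have distance at least $n$ from each other.

\begin{claim}\label{clm:short}
If an edge of $H'$ has its tail in $H^-$ or its head in $H^+$, then its lift contains no jump and lies in two consecutive blocks.
\end{claim}

\begin{claimproof}
Suppose that the tail has place $b\in[a^-,z^-]$.
By Proposition~\ref{prop:lifts}\,\ref{l:stay}, the part of the lift before its first jump stays in the blocks $b-1$, $b$ and $b+1$, and it does not meet both $b-1$ and $b+1$.
No jump has its tail in these blocks, so this part is the whole lift.
In the other case we argue backwards from the head.
\end{claimproof}

\begin{claim}\label{clm:rungs}
For each sign, $H^\pm$ contains subpaths $P_1^\pm,\dots,P_{t+1}^\pm$ of $P_1,\dots,P_{t+1}$ from place $a^\pm$ to place $z^\pm$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{r:mono} If $u$ precedes $v$ on $P_i^\pm$, then $p(v)\ge p(u)-1$.
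\item\label{r:rung} The paths $P_i^\pm$ can be ordered cyclically so that, for every $b\in[a^\pm+4,z^\pm-4]$, any two consecutive ones are joined by a \emph{rung at $b$}.
This is a path in $H^\pm$, in either direction, that has no inner vertex on any $P_i^\pm$ and all of whose places are within $3$ of $b$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Fix a sign and write $I$, $a$ and $z$ for $I^\pm$, $a^\pm$ and $z^\pm$.
By Proposition~\ref{prop:lifts}\,\ref{l:stay}, no edge of $H'$ leads from a place before a block $b\in I$ to a place after $b$.
Let $w$ be the first vertex of $P_i$ with $p(w)\ge z$, and let $u$ be the last vertex before $w$ with $p(u)\le a$.
Then $p(u)=a$ and $p(w)=z$, and we set $P_i^\pm:=uP_iw$.
As $\hat Q_1$ contains no jump over a block of $I$, the same argument gives a subpath $Q\subseteq H^\pm$ of $Q_1$ from place $z$ to place $a$.

The lifts of these paths contain no jumps by Claim~\ref{clm:short}.
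So Propositions~\ref{prop:blocks} and~\ref{prop:lifts} give, for every $b\in I$:
\begin{itemize}
\item[$(\dagger)$] No subpath of $\hat P_i^\pm$ leads from a block after $b$ to a block before $b$, and no subpath of $\hat Q$ leads from a block before $b$ to a block after $b$.
\end{itemize}
This implies~\ref{r:mono}.

Let $L_i$ be the subpath of $\hat P_i^\pm$ that ends in its first vertex in block $z$ and starts in the last vertex before this in block $a$.
By $(\dagger)$, the rest of $\hat P_i^\pm$ avoids the blocks in $[a+2,z-2]$.
In the drawing from Proposition~\ref{prop:blocks}\,\ref{b:draw}, the disjoint arcs $L_1,\dots,L_{t+1}$ cut the annulus $a+1\le x\le z$ into $t+1$ discs.
This defines their cyclic order.

Now let $b\in[a+4,z-4]$.
The paths $\hat P_1^\pm$ and $\hat Q$ cross the blocks $b-1$ and $b+1$ horizontally and vertically, respectively.
So they share a vertex $v_1$ in block $b-1$ and a vertex $v_2$ in block $b+1$.
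By $(\dagger)$, $v_1$ precedes $v_2$ on $\hat P_1^\pm$, $v_2$ precedes $v_1$ on $\hat Q$, and both subpaths between these vertices lie in the blocks in $[b-2,b+2]$.
Their union contains a directed cycle, which is non-contractible.

Given two consecutive arcs, this cycle therefore has a subpath that joins them through the interior of the disc between them.
This is a subpath of $\hat Q$ with no inner vertex on any $\hat P_i^\pm$.
Contracting the branch sets turns it into a subpath of $Q$ that joins the two corresponding paths $P_i^\pm$.
No inner vertex of the contracted path lies on any $P_i^\pm$, since its root would be an inner vertex of the uncontracted path and lie on $\hat P_i^\pm$.
By Claim~\ref{clm:short}, all its places are within $3$ of $b$.
\end{claimproof}

\begin{claim}\label{clm:links}
For $4\le i\le k$, the in-ray $Q_i$ contains a path $E_i$ from $\bigcup_\ell P_\ell^+$ to $\bigcup_\ell P_\ell^-$ that has no inner vertex in these two sets and all of whose places are within $3$ of $b_i^+$ or of $b_i^-$.
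\end{claim}

\begin{claimproof}
Let $uv$ be the edge of $Q_i$ whose lift contains $e^n_{j(i)}$, and write $b:=b_i^-$.
As in Claim~\ref{clm:short}, the part of the lift after this jump stays within one block of $b$, so $|p(v)-b|\le1$.
Follow $Q_i$ onwards from $v$.
By Proposition~\ref{prop:lifts}\,\ref{l:hor} the places never exceed $b+2$.
By Claim~\ref{clm:short} they change by at most one in each step as long as we are in $H^-$.
Since $Q_i$ ends before the valley, it has a subpath from $v$ to place $b-3$ with all its places in $[b-3,b+2]$.
The lift of this subpath contains no jump, so it crosses block $b-2$ vertically and meets $\hat P_1^-$.
Hence the subpath meets $P_1^-$.

Symmetrically, $Q_i$ has a subpath that ends in $u$, has all its places in $[b_i^+-2,b_i^++3]$ and meets $P_1^+$.
The union of these two subpaths and $uv$ contains $E_i$.
\end{claimproof}

The $t^2$ paths $E_4,\dots,E_k$ are disjoint.
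Assign to them the pairs $(x_i^-,x_i^+)\in[t]\times[t]$ bijectively.
For each sign we construct disjoint connected subgraphs $T_1^\pm,\dots,T_t^\pm$ of the underlying graph of $H^\pm$ such that the end of $E_i$ in $H^\pm$ lies in $T^\pm_{x_i^\pm}$.

Put tokens $1,\dots,t$ on distinct paths among $P_1^\pm,\dots,P_{t+1}^\pm$, so that one path is empty.
A \emph{move} shifts onto the empty path the token on the path that precedes it in the cyclic order.
After $t$ moves every token has advanced by one path, so fewer than $t(t+1)$ moves bring any given token to any given path.

We let the tokens travel along their paths from place $a^\pm$ to place $z^\pm$.
At block $b_i^\pm$ we want token $x_i^\pm$ to be on the path on which $E_i$ has its end.
For the earliest of these blocks, this is achieved by the initial positions.
Between two consecutive blocks $b_i^\pm$ there are $t(t+1)$ blocks that have distance at least $10$ from each other and from these two.
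We perform the required moves along rungs at these blocks, using each block for at most one move.

Let $T_x^\pm$ be the route of token $x$.
The rungs used are disjoint from each other and from the paths $E_i$, because their places differ.
By Claim~\ref{clm:rungs}\,\ref{r:mono}, the ends of the rungs and of the $E_i$ occur on each $P_\ell^\pm$ in the order of their blocks.
So the routes are disjoint, and they contain the ends of the $E_i$ as required but none of their inner vertices.
The $2t$ routes and the paths $E_i$ form a $K_{t,t}$ minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Take $2^{\aleph_0}$ infinite sets $\Lambda\subseteq\N$ any two of which have an infinite symmetric difference.
We show that the digraphs $D_\Lambda$ are as desired.
Let $H$ have a doubly thick end.
Every finite graph is a minor of some $K_{t,t}$, so~\ref{i:minor} follows from Lemma~\ref{lem:ktt}.

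For~\ref{i:two}, fix $12$ disjoint out-rays and $12$ disjoint in-rays in $H$, and let $H'$ be their union.
The \emph{depth} of a vertex $v$ of $H'$ is the least length of a subpath of one of these rays between its root and $v$.
Let $H_n$ be the subgraph of $H'$ induced by the vertices with depth in $(M_{n-1},M_n]$.
Let $\Lambda(H')$ be the set of all $n$ for which the underlying graph of $H_n$ is not planar.
This set is defined without reference to any model of $H$.
So it suffices to show that if $H$ is a butterfly minor of $D_\Lambda$, then $\Lambda$ and $\Lambda(H')$ have a finite symmetric difference.

Fix a tree-like model of $H$ in $D_\Lambda$.
Call a block \emph{near} a valley if it lies in it or directly before or after it.
By Proposition~\ref{prop:lifts}\,\ref{l:busy} and~\ref{l:stay}, no lift of an edge of $H'$ meets blocks on both sides of a late block of a plateau.

Let $n$ be so large that the blocks of the $n$th plateau are late, and let $v$ have its place near the $n$th valley.
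We claim that $v$ lies in $H_n$.
Let $R$ be one of the $24$ rays that contains $v$, and let $R_v$ be its subpath between its root and $v$.
Each of the first $\ell_n-1$ blocks of the $n$th plateau is the place of an inner vertex of $R_v$.
So $R_v$ has length at least $\ell_n>M_{n-1}$.
On the other hand, $R_v$ has no vertex with a place after $s_n+2$.
Otherwise, as $p(v)\le s_n+1$, the lift of $R$ would cross block $s_n+2$ vertically if $R$ is an out-ray, and horizontally if $R$ is an in-ray.
Both contradict Proposition~\ref{prop:lifts}.
The first $s_n+2$ blocks have at most $M_n$ vertices in total, so $R_v$ has length at most $M_n$.
Thus $v$ lies in $H_n$.

By Lemma~\ref{lem:ktt} with $t=3$, it follows that all large $n\in\Lambda$ lie in $\Lambda(H')$.
Conversely, consider an edge of $H'$ whose lift contains a jump $e_j^m$, so that $m\in\Lambda$.
If $m$ is large, then this lift stays near the $m$th valley, and hence both ends of the edge lie in $H_m$.
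The finitely many remaining jumps lie in the lifts of only finitely many edges of the locally finite digraph $H'$.
So for all large $n\notin\Lambda$, no lift of an edge of $H_n$ contains a jump.
Then the underlying graph of $H_n$ is a minor of that of $D_\Lambda^\circ$, which is planar.
Hence $n\notin\Lambda(H')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Every member of $\mathcal H$ contains itself, so it has a doubly thick end by Theorem~\ref{thm:main}.
Again by Theorem~\ref{thm:main}, each of the digraphs from Theorem~\ref{thm:integral} contains a member of $\mathcal H$, and in either case this member is a butterfly minor of it.
By Theorem~\ref{thm:integral} these members are pairwise non-isomorphic, and their underlying graphs contain every finite graph as a minor.
\end{proof}

\end{document}
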